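\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\errfn}{errfn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A short proof of the nonlinear stability of sources\\ in the complex Ginzburg--Landau equation}
\author{Claude}
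\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Nguyen, Sandstede and Zumbrun showed that spectrally stable sources of the cubic-quintic Ginzburg--Landau equation are nonlinearly stable: up to a Gaussian error, a localized perturbation produces two outgoing phase fronts of Burgers type. We give a short proof that uses neither the resolvent kernel nor the Green's function of the source, and constructs no approximate solution. As long as the perturbation is uniformly small, a spectral gap in a weighted space forces the core to converge exponentially. A cutoff then turns each half of the solution into a perturbed wave train with an exponentially small forcing. This constant-coefficient problem yields both the uniform smallness and the shape of the fronts. The proof also reduces the loss $(1+t)^\kappa$ in the known error bound to a logarithm.
\end{abstract}

\tableofcontents

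\section{Introduction}

This paper concerns the complex cubic-quintic Ginzburg--Landau equation
\begin{equation}\label{cgl}
A_t=(1+\rmi\alpha)A_{xx}+f(|A|^2)A,\qquad f(s)=1-(1+\rmi\beta)s+(\gamma_1+\rmi\gamma_2)s^2,
\end{equation}
with $x\in\R$ and real parameters, and its standing sources
\begin{equation}\label{source}
A_{\rm source}(x,t)=S(x)\rme^{-\rmi\omega_0t},\qquad S=r\rme^{\rmi\varphi},\qquad
(r,\varphi')(x)\to\pm(r_0,k_0)\ \text{ as }x\to\pm\infty .
\end{equation}
Here $r$ and $\varphi$ are smooth real functions and $r_0>0$. For small $\gamma_1,\gamma_2$, such solutions arise from the Nozaki--Bekki holes \cite{BN,Doelman,SS}. We take one of them as given. Far from its core it resembles a wave train, whose slow modulations are described by the constants
\begin{equation}\label{constants}
\begin{gathered}
b=2r_0^2(1-2\gamma_1r_0^2),\qquad
\beta_*=\frac{\beta-2\gamma_2r_0^2}{1-2\gamma_1r_0^2},\qquad
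c=2k_0(\alpha-\beta_*),\\
d=1+\alpha\beta_*-\frac{4k_0^2(1+\beta_*^2)}{b},\qquad
q=\alpha-\beta_*+\frac{4k_0^2(\gamma_1\beta-\gamma_2)}{(1-2\gamma_1r_0^2)^3}.
\end{gathered}
\end{equation}
The group velocities at $\pm\infty$ are $\pm c$, so they point outward when $c>0$.

Beck, Nguyen, Sandstede and Zumbrun \cite{BNSZ14}, building on their study of a scalar model \cite{BNSZ12}, proved that spectrally stable sources are nonlinearly stable. The linearization has a double eigenvalue embedded in its essential spectrum. They continue the resolvent kernel past this eigenvalue, deduce pointwise bounds on the Green's function, construct an approximate solution from the Burgers equation, and close an iteration for the error and two modulation parameters. In \cite{BNSZ18} they extended the Green's function method to general reaction-diffusion systems, with implicitly defined phase fronts. Closest in outlook to the present paper is the work of Avery, Carter and de Rijk \cite{ACR} on pushed fronts in the FitzHugh--Nagumo system. They view the wake as a phase mixing problem driven by the interface, and propose their method for sources as well. It rests on a far-field/core decomposition of the resolvent near the embedded eigenvalue.

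We show that the theorem of \cite{BNSZ14} requires no analysis of an embedded eigenvalue. The result is stated in \S\ref{s:main}, and the argument is outlined in \S\ref{s:strategy}.

\subsection{Main result}\label{s:main}

Substituting $A=(r+U)\rme^{\rmi(\varphi-\omega_0t)}$ in \eqref{cgl} and linearizing gives $U_t=\cL U$, where
\begin{equation}\label{L}
\cL U=(1+\rmi\alpha)(\partial_x+\rmi\varphi')^2U+\big(\rmi\omega_0+f(r^2)\big)U+2r^2f'(r^2)\Re U .
\end{equation}
We regard real-linear operators of this kind as $2\times2$ systems for $(\Re U,\Im U)$, and complexify them when speaking of spectrum. Then $\cL$ is the operator of \cite{BNSZ14}, and we make the assumptions of that paper.

\begin{Hypothesis}\label{hyp}
We have $b\ne0$, $c>0$ and $d>0$. Moreover:
\begin{enumerate}
\item[(i)] the spectrum of $\cL$ on $L^2(\R)$ lies in $\{\Re\lambda<0\}\cup\{0\}$;
\item[(ii)] for small $\eta>0$, the only eigenvalue with $\Re\lambda\ge0$ of $\cL$ on the space $X_\eta$ with norm $\|U/\cosh(\eta x)\|_{L^2}$ is $\lambda=0$, and it has algebraic multiplicity two.
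\end{enumerate}
\end{Hypothesis}

Let $\errfn(z)=\pi^{-1/2}\int_{-\infty}^z\rme^{-s^2}\rmd s$. Define an expanding plateau and a pair of Gaussians by
\[
e(x,t)=\errfn\Big(\frac{x+ct}{\sqrt{4dt}}\Big)-\errfn\Big(\frac{x-ct}{\sqrt{4dt}}\Big),\qquad
\theta(x,t)=\frac1{\sqrt{1+t}}\sum_\pm\rme^{-\frac{(x\pm ct)^2}{M_1(1+t)}} .
\]
For small real numbers $\delta^\pm$, the phase fronts, phase modulation and spatial shift of \cite{BNSZ14} are
\begin{equation}\label{mod}
\Phi^\pm=-\frac dq\log\big(1+\delta^\pm e(x,t+1)\big),\qquad
\phi^a=\frac{\Phi^++\Phi^-}2,\qquad p=\frac{\Phi^--\Phi^+}{2k_0}.
\end{equation}
If $q=0$, we set $\Phi^\pm=\delta^\pm e(x,t+1)$. The quantity to be estimated is
\[
Z(x,t)=A(x+p(x,t),t)-A_{\rm mod}(x,t),\qquad A_{\rm mod}=A_{\rm source}\,\rme^{\rmi\phi^a}.
\]

\begin{Theorem}\label{main}
Assume Hypothesis~\ref{hyp} and fix $M_0>0$. There are $\e_0,C_0,M_1>0$ with the following property. If $\e\le\e_0$ and $A_{\rm in}\in C^2(\R)$ satisfies
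\begin{equation}\label{data}
|\partial_x^j(A_{\rm in}-S)(x)|\le\e\,\rme^{-x^2/M_0},\qquad j=0,1,2,
\end{equation}
then the solution of \eqref{cgl} with $A(\cdot,0)=A_{\rm in}$ is global, and there are constants $\delta^\pm$ with $|\delta^\pm|\le C_0\e$ such that
\begin{equation}\label{est}
\big|\partial_x^\ell\big(\rme^{-\rmi\varphi(x)}Z(x,t)\big)\big|\le C_0\e\log(2+t)\,(1+t)^{-\ell/2}\,\theta(x,t),\qquad \ell=0,1,2,
\end{equation}
for all $x\in\R$ and $t\ge0$. Consequently $\|Z(\cdot,t)\|_{W^{2,n}}\to0$ as $t\to\infty$ for every $n\in(1,\infty]$.
\end{Theorem}

\begin{Remark}\label{compare}
Let us compare this with \cite[Theorem~1.1]{BNSZ14}. There the amplitude and phase of the data are close to $r$ and $\varphi$ in a Gaussian-weighted $C^3$ norm, which implies \eqref{data} after doubling $M_0$. The parameters $\delta^\pm$ may depend on time and converge exponentially, as constants trivially do. The normalization of $\errfn$ only rescales them. The error bound is $C\e(1+t)^\kappa[(1+t)^{-\ell/2}+\rme^{-\eta_0|x|}]\theta$ for each fixed $\kappa\in(0,\frac12)$. It follows from \eqref{est}, with $\e_0$ independent of $\kappa$, because $\log(2+t)\le C_\kappa(1+t)^\kappa$.

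One correction is needed. The estimate in \cite{BNSZ14} is printed without the factor $\rme^{-\rmi\varphi}$. This makes no difference for $\ell=0$ or for the convergence in $W^{2,n}$. For $\ell\ge1$, the proof there estimates derivatives of the amplitude and phase perturbations, which is what \eqref{est} expresses. A derivative of the carrier wave $\rme^{\rmi\varphi}$ gains no decay, and Appendix~\ref{app} shows that the bounds for $\ell\ge1$ are false if the factor is omitted.
\end{Remark}

\subsection{Difficulties and strategy}\label{s:strategy}

In $X_\eta$, outward transport opens a spectral gap. The obstacle to using it is that $X_\eta$ contains growing functions, so that quadratic terms are not controlled by its norm. However, $\|w^2\|_{X_\eta}\le\|w\|_\infty\|w\|_{X_\eta}$, and although the perturbation does not decay in $L^\infty$, it should stay small there. We therefore assume that it is bounded by a small fixed number $\rho$ on $[0,T]$ and argue in three steps.

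First, the usual orbital stability argument shows that the solution approaches a fixed translate and rotation of the source in $X_\eta$, at distance $\cO(\e\rme^{-\mu t})$ (\S\ref{s:core}). This step uses Cartesian coordinates, so the zeros of $r$ play no role. Second, we remove the core and continue the right half of the solution to the left by an exact wave train (\S\ref{s:cut}). The result solves \eqref{cgl} up to an error that, by the first step, is already known to be $\cO(\e)$ and to decay exponentially in $x$ and $t$. Third, we study this forced perturbation of a wave train, which has constant coefficients (\S\ref{s:wt}). A direct Duhamel estimate for amplitude and wave number improves $\rho$ to $\cO(\e)$, so that $T=\infty$. The Burgers front is not needed to close this estimate. It is read off afterwards by a Cole--Hopf transformation.

Each ingredient has a history. Exponential weights go back to Sattinger \cite{Sat}. The interplay of a weighted and an unweighted norm is due to Pego and Weinstein \cite{PW}, and was used for dissipative patterns in \cite{ES,GSU,GS} and in \cite{ACR}. Phase mixing for wave trains was studied in \cite{BK,CEE,DSSS,SSSU,JNRZ}, and with pointwise bounds in \cite{JZ}. The Cole--Hopf transformation is applied to perturbed phase equations in \cite{BNSZ12,BNSZ14,dR}, and obtaining Gaussian bounds by optimizing over exponential weights is the device of Davies \cite{Davies}. Our contribution is the nonlinear reduction from the source to the wave train. We use none of the stability theorems just cited, only textbook facts on parabolic regularity, Fredholm operators and analytic semigroups.

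\medskip\noindent{\bf Notation.} Constants $C$, including those implied by $\cO$, may depend on the source, on $M_0$ and on the number of derivatives taken. They never depend on $\e$, $x$, $t$ or $T$.

\section{Preliminaries}

The function $B=\rme^{\rmi\omega_0t}A$ solves
\begin{equation}\label{B}
B_t=(1+\rmi\alpha)B_{xx}+\cF(B),\qquad \cF(B)=\big(\rmi\omega_0+f(|B|^2)\big)B,
\end{equation}
where we view $\cF$ as a polynomial map of $\R^2$. This equation has the steady states
\[
S_\sigma(x)=\rme^{\rmi\sigma_2}S(x-\sigma_1),\qquad\sigma\in\R^2 .
\]
Since $S$ is bounded, the equation shows that all its derivatives are bounded. The symmetry $B(x)\mapsto-B(-x)$ preserves the form \eqref{source} and exchanges the two ends. We therefore mostly discuss $x\to+\infty$.

\subsection{The asymptotic wave train}

The steady states $\rme^{-\rmi\varphi(n)}S(\cdot+n)$ converge to $r_0\rme^{\rmi k_0x}$ locally uniformly as $n\to\infty$, and hence locally with all derivatives. So the limit is a steady state, and $r'\to0$. For $B=r_0\rme^{\rmi k_0x}\rme^W$ with $W=u+\rmi\phi$, equation \eqref{B} becomes
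\begin{equation}\label{W}
W_t=(1+\rmi\alpha)(W_{xx}+2\rmi k_0W_x+W_x^2)+F(u),\qquad F(u)=f(r_0^2\rme^{2u})-f(r_0^2).
\end{equation}
Expanding the quadratic polynomial $f$ about $r_0^2$ gives
\begin{equation}\label{F}
F'(0)=-b(1+\rmi\beta_*),\qquad \Im F-\beta_*\Re F=(\gamma_2-\beta_*\gamma_1)r_0^4(\rme^{2u}-1)^2 .
\end{equation}
Let $\cL_+$ be the linear part of \eqref{W}. It acts on $(u,\phi)^T\rme^{\rmi\zeta x}$ through the matrix
\[
\Lambda(\zeta)=\begin{pmatrix}1&-\alpha\\ \alpha&1\end{pmatrix}
\begin{pmatrix}-\zeta^2&-2\rmi k_0\zeta\\ 2\rmi k_0\zeta&-\zeta^2\end{pmatrix}
-b\begin{pmatrix}1&0\\ \beta_*&0\end{pmatrix},
\]
for which
\begin{equation}\label{det}
\begin{aligned}
\tr\Lambda(\zeta)&=-b-4\rmi\alpha k_0\zeta-2\zeta^2,\\
\det\Lambda(\zeta)&=\rmi bc\zeta+b(1+\alpha\beta_*)\zeta^2+(1+\alpha^2)(\zeta^4-4k_0^2\zeta^2).
\end{aligned}
\end{equation}

\begin{Lemma}\label{l:tail}
There are $\eta_0>0$ and $\varphi_+\in\R$ such that $r-r_0$, $\varphi-k_0x-\varphi_+$ and all their derivatives are $\cO(\rme^{-\eta_0x})$ as $x\to+\infty$.
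\end{Lemma}

\begin{proof}
For large $x$ the source gives a steady solution of \eqref{W}. This is an orbit, tending to $0$, of an autonomous ODE for $(u,u_x,\phi_x)$. The eigenvalues at $0$ are the numbers $\rmi\zeta$, where $\zeta$ is a root of the cubic $\zeta^{-1}\det\Lambda(\zeta)$. For real $\zeta$ this cubic has imaginary part $bc\ne0$. Thus the equilibrium is hyperbolic and the convergence is exponential.
\end{proof}

We take $\eta_0$ small enough to serve at both ends. By Lemma~\ref{l:tail}, the coefficients of $\cL$ converge to those of $\cL_+$ as $x\to+\infty$. Let $G(y,t)$ be the fundamental solution of $\partial_t-\cL_+$ in the frame $y=x-ct$, and let $H(y,t)$ be that of $\partial_t-d\partial_y^2$.

\begin{Lemma}\label{l:kernel}
We have $b>0$. There are $\nu,M>0$ such that, for all $\zeta=\xi+\rmi a\in\mathbb C$, $t>0$ and $j\ge0$,
\begin{align}
\big|\rme^{t(\Lambda(\zeta)+\rmi c\zeta)}\big|&\le C\rme^{t(-\nu\xi^2+Ma^2/4)},\label{symbol}\\
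|\partial_y^jG(y,t)|+|\partial_y^jH(y,t)|&\le Ct^{-(j+1)/2}\rme^{-y^2/(2Mt)}.\label{gauss}
\end{align}
\end{Lemma}

\begin{proof}
For real $\xi$, each eigenvalue of $\Lambda(\xi)$ belongs to the $L^2$ spectrum of $\cL$: cutting off the corresponding plane wave on long intervals far to the right gives a Weyl sequence. The eigenvalues of $\Lambda(0)$ are $0$ and $-b$, and $\det\Lambda(\xi)\ne0$ for $\xi\ne0$. Hypothesis~\ref{hyp}(i) therefore shows that $b>0$ and that both eigenvalues of $\Lambda(\xi)$ have negative real part for $\xi\ne0$.

By \eqref{det}, the eigenvalues of $\Lambda(\zeta)+\rmi c\zeta$ for small $\zeta$ are $-d\zeta^2+\cO(|\zeta|^3)$ and $-b+\cO(|\zeta|)$. Their eigenprojections are bounded, so \eqref{symbol} holds on a disc $|\zeta|\le2\xi_1$. Next, the Hermitian part of $\Lambda(\zeta)+\rmi c\zeta$ is at most $-\xi^2/2+C(1+a^2)$. This gives \eqref{symbol} for $|\xi|\ge\xi_2$ with $\xi_2$ large. It also gives \eqref{symbol} for $|a|\ge a_1$, for any fixed $a_1>0$, once $M$ is large. Finally, if $a_1\le\xi_1$ is small, the matrices with $\xi_1\le|\xi|\le\xi_2$ and $|a|\le a_1$ form a compact family with spectrum in the open left half plane. Their exponentials decay at a uniform rate, which completes the proof of \eqref{symbol}.

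Shifting the contour in $G=\frac1{2\pi}\int_\R\rme^{\rmi\zeta y}\rme^{t(\Lambda(\zeta)+\rmi c\zeta)}\rmd\zeta$ to $\Im\zeta=2y/(Mt)$ gives
\[
|\partial_y^jG(y,t)|\le Ct^{-1/2}\big(t^{-1/2}+|y|/t\big)^j\rme^{-y^2/(Mt)},
\]
which implies the bound for $G$. The bound for $H$ holds if $M\ge4d$.
\end{proof}

\subsection{The spectral gap}

Fix $0<\eta<\min\{\eta_0/2,\,4c/M\}$ for which Hypothesis~\ref{hyp}(ii) holds, and put $X=X_\eta$. Note that $L^\infty$ embeds in $X$. The linearization $L=(1+\rmi\alpha)\partial_x^2+\cF'(S)$ of \eqref{B} equals $\rme^{\rmi\varphi}\cL\rme^{-\rmi\varphi}$, so it is isometrically conjugate to $\cL$.

\begin{Lemma}\label{l:gap}
There are $\mu>0$ and a bounded projection $P$ of $X$ onto the two-dimensional space $\operatorname{span}\{S',\rmi S\}$ such that $\rme^{tL}P=P\rme^{tL}=P$ and $\|\rme^{tL}(1-P)\|_{X\to X}\le C\rme^{-2\mu t}$.
\end{Lemma}

\begin{proof}
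The operator $\cL_\eta=\cosh(\eta x)^{-1}\cL\cosh(\eta x)$ on $L^2$ is a lower-order perturbation of $(1+\rmi\alpha)\partial_x^2$, so it is sectorial. Its limit at $+\infty$ has symbol $\Lambda(\xi-\rmi\eta)$, and its limit at $-\infty$ is the mirror image. By \eqref{symbol},
\[
|\rme^{t\Lambda(\xi-\rmi\eta)}|\le C\rme^{-\mu_1t},\qquad \mu_1=c\eta-M\eta^2/4>0 .
\]
Thus the two limits have resolvents $R_\pm(\lambda)$ for $\Re\lambda>-\mu_1$. Take smooth cutoffs with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=1$ near $\pm\infty$. Then $\sum_\pm\chi_\pm R_\pm(\lambda)\chi_\pm$ inverts $\lambda-\cL_\eta$ on both sides modulo compact operators, because first-order operators whose coefficients vanish at infinity are compact from $H^2$ to $L^2$. By the analytic Fredholm theorem, the spectrum in $\Re\lambda>-\mu_1$ consists of isolated eigenvalues of finite multiplicity. By sectoriality, only finitely many have $\Re\lambda\ge-\mu_1/2$.

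Hypothesis~\ref{hyp}(ii) now places the nonzero spectrum in $\Re\lambda\le-3\mu$ for some $\mu>0$. The functions $S'$ and $\rmi S$ lie in the kernel of $L$, and they are independent because $|S|$ is not constant. So they span the generalized kernel. Let $P$ be the Riesz projection. The decay estimate is the standard one for analytic semigroups \cite[\S1.5]{Henry}.
\end{proof}

\subsection{Rough parabolic estimates}

Equation \eqref{B} is locally well posed for bounded uniformly continuous data, and solutions continue as long as they remain bounded. From now on $B$ is the solution with data \eqref{data}.

\begin{Lemma}\label{l:rough}
Suppose that $|B-S|\le1$ on $\R\times[0,T]$. Then, for all $\sigma\in\R^2$,
\begin{align}
|\partial_x^j(B-S)(x,t)|&\le C\e\,\rme^{Ct-x^2/(C(1+t))},&&j\le2,\quad0\le t\le T,\label{rough}\\
|\partial_x^j(B-S_\sigma)(x,t)|&\le C\|B-S_\sigma\|_{L^2([x-1,x+1]\times[t-\frac12,t])},&&j\ge0,\quad1\le t\le T.\label{interior}
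\end{align}
\end{Lemma}

\begin{proof}
The difference $w=B-S_\sigma$ solves
\begin{equation}\label{w}
w_t=(1+\rmi\alpha)w_{xx}+Vw,\qquad V=\int_0^1\cF'(S_\sigma+sw)\,\rmd s .
\end{equation}
By parabolic smoothing, $B$ has two bounded $x$-derivatives on $[0,T]$ and bounded derivatives of every order on $[\frac12,T]$, uniformly in $T$. The same is then true of $V$, and \eqref{interior} is the interior estimate for the linear equation \eqref{w}.

For $\sigma=0$, the vector $\mathbf w=(w,w_x,w_{xx})$ solves a system of the form \eqref{w} with a bounded potential. The Gaussian kernel $\Gamma$ of $\partial_t-(1+\rmi\alpha)\partial_x^2$ satisfies $\|\rme^{ax}\Gamma(\cdot,t)\|_{L^1}\le C\rme^{Ca^2t}$ for all $a\in\R$. Iterating Duhamel's formula gives
\[
\|\rme^{ax}\mathbf w(t)\|_\infty\le C\rme^{C(1+a^2)t}\|\rme^{ax}\mathbf w(0)\|_\infty\le C\e\,\rme^{Ct+Ca^2(1+t)} .
\]
Optimizing in $a$ yields \eqref{rough}.
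\end{proof}

\section{Convergence of the core}\label{s:core}

In this section we show that uniform smallness implies exponential convergence in $X$.

\begin{Proposition}\label{p:core}
There is $0<\rho<\min\{1,r_0/4\}$ with the following property. If $0<T\le\infty$ and
\begin{equation}\label{apriori}
\|B(t)-S\|_\infty\le\rho\qquad\text{for }0\le t\le T,
\end{equation}
then there is $\sigma\in\R^2$ such that
\begin{equation}\label{core}
|\sigma|\le C\e,\qquad\|B(t)-S_\sigma\|_X\le C\e\,\rme^{-\mu t}\qquad\text{for }0\le t\le T .
\end{equation}
\end{Proposition}

\begin{proof}
Let $T<\infty$ first. The constants in this proof do not depend on $\rho$. In $L^\infty$, and hence in $X$,
\begin{equation}\label{taylor}
S_\sigma-S=-\sigma_1S'+\sigma_2\,\rmi S+\cO(|\sigma|^2).
\end{equation}
So $\sigma\mapsto P(S_\sigma-S)$ is a local diffeomorphism into the range of $P$. For small $\rho$ we can therefore choose $\sigma$ with $|\sigma|\le C\rho$ and $P(B(T)-S_\sigma)=0$. By \eqref{w}, the function $w=B-S_\sigma$ solves
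\begin{equation}\label{R}
w_t=Lw+R,\qquad |R|\le C\big(|\sigma|+|B-S|\big)|w|\le C\rho|w| .
\end{equation}
Since $Pw(T)=0$,
\[
w(t)=\rme^{tL}(1-P)w(0)+\int_0^t\rme^{(t-s)L}(1-P)R(s)\,\rmd s-\int_t^TPR(s)\,\rmd s .
\]
Put $h_0=\sup_{0\le t\le T}\rme^{\mu t}\|w(t)\|_X<\infty$. Lemma~\ref{l:gap} and \eqref{taylor} give $h_0\le C(\e+|\sigma|^2)+C\rho h_0$. Also $S_\sigma-S=(A_{\rm in}-S)-w(0)$, so that $|\sigma|\le C(\e+h_0)$ and $|\sigma|^2\le C\rho(\e+h_0)$. For small $\rho$ we conclude that $h_0+|\sigma|\le C\e$.

If $T=\infty$, apply this on $[0,n]$ for each integer $n$ and take a limit point of the resulting vectors $\sigma$.
\end{proof}

\section{Phase fronts on a wave train}\label{s:wt}

We next consider \eqref{W} in the frame $y=x-ct$, with a given forcing $g$:
\begin{equation}\label{forced}
W_t=(\cL_++c\partial_y)W+N+g,\qquad N=(1+\rmi\alpha)W_y^2+F(u)-F'(0)u .
\end{equation}
Fix $a_0=\min\{\eta_0/4,\,\mu/(2c)\}$, and define
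\[
\varpi_t(y)=\sup_{|a|\le a_0}\rme^{ay-Ma^2t},\qquad
\|v\|_{t,m}=\sum_{j=0}^mt^{j/2}\int_\R\varpi_t(y)\,|\partial_y^jv(y)|\,\rmd y .
\]
The weight equals $\rme^{y^2/(4Mt)}$ for $|y|\le2Ma_0t$, so it measures Gaussian decay. It never exceeds $\rme^{a_0|y|}$, so it admits exponentially localized forcing. When $v$ depends on time, $\|v\|_{t,m}$ refers to $v(\cdot,t)$.

The front of height $\vartheta\in\R$ is
\begin{equation}\label{front}
\Phi=\cC^{-1}\big(\cC(\vartheta)E\big),\qquad
\cC(s)=\int_0^s\rme^{-q\tau/d}\,\rmd\tau,\qquad
E(y,t)=1-\errfn\Big(\frac{y-c}{\sqrt{4d(t+1)}}\Big).
\end{equation}
Note that $E_t=dE_{yy}$. The main result of this section is the following.

\begin{Proposition}\label{p:wt}
Let $W=u+\rmi\phi$ be a smooth solution of \eqref{forced} on $\R\times[1,T]$, bounded together with its $y$-derivatives, with limits $W(-\infty,t)=\rmi\vartheta$ and $W(+\infty,t)=0$. Suppose that $h(t)=\|u\|_{t,6}+\|W_y\|_{t,6}$ is finite and continuous, and that
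\[
h(1)\le\e,\qquad\|g\|_{t,6}\le\e/t .
\]
If $\e$ is small enough, independently of $T$, then for $1\le t\le T$,
\begin{equation}\label{wt}
\|W(t)\|_\infty\le h(t)\le C\e,\qquad\|W-\rmi\Phi\|_{t,3}\le C\e\log(2+t).
\end{equation}
\end{Proposition}

\subsection{Product and convolution estimates}

\begin{Lemma}\label{l:norm}
Let $m\ge1$ and $t\ge1$. Then
\begin{gather}
\varpi_t|\partial_y^jv|\le t^{-(j+1)/2}\|v\|_{t,m}\qquad(j<m),\label{n1}\\
\|v_y\|_{t,m-1}\le t^{-1/2}\|v\|_{t,m},\qquad\|v_1v_2\|_{t,m}\le Ct^{-1/2}\|v_1\|_{t,m}\|v_2\|_{t,m}.\label{n2}
\end{gather}
For $1\le s<t$ and $n=0,1$ we have
\begin{equation}\label{n3}
\|\partial_y^nG(t-s)*v\|_{t,m}\le C(t-s)^{-n/2}\|v\|_{s,m},
\end{equation}
and the same holds with $H$ in place of $G$.
\end{Lemma}

\begin{proof}
The weight is at least $1$ and is nondecreasing in $|y|$. Integrating $\partial_y^{j+1}v$ from $y$ to $+\infty$ if $y\ge0$, and to $-\infty$ otherwise, gives \eqref{n1}. The first part of \eqref{n2} is immediate. For the second, each term in Leibniz' rule has a factor with fewer than $m$ derivatives, which we bound by \eqref{n1}.

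Let $\tau=t-s$. The definition gives $\varpi_t(y+y')\le\varpi_\tau(y)\varpi_s(y')$ and $\varpi_\tau(y)\le\rme^{y^2/(4M\tau)}$. By \eqref{gauss}, $\int\varpi_\tau|\partial_y^jG(\tau)|\,\rmd y\le C\tau^{-j/2}$, and likewise for $H$. Now apply Young's inequality. If $s\ge t/2$, put the derivatives that occur in the norm on $v$. Otherwise $\tau\ge t/2$, and we put them on the kernel.
\end{proof}

In particular, a bounded solution of the damped equation $z_t=dz_{yy}-bz+v_0+\partial_yv_1$ satisfies
\begin{equation}\label{damped}
\|z\|_{t,m}\le C\rme^{-bt}\|z\|_{1,m}+C\int_1^t\rme^{-b(t-s)}\Big(\|v_0\|_{s,m}+\frac{\|v_1\|_{s,m}}{\sqrt{t-s}}\Big)\rmd s .
\end{equation}

We call a function \emph{slow} if its spatial derivatives of order $j$ are $\cO(t^{-j/2})$ for $0\le j\le3$. Smooth functions of slow functions are slow, and multiplication by a slow function is bounded in $\|\cdot\|_{t,3}$, uniformly in $t$.

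\subsection{Proof of Proposition~\ref{p:wt}}

\paragraph{Step 1: amplitude and wave number.}
Let $h_*(t)=\sup_{1\le s\le t}h(s)$, and suppose that $h_*(t)\le1$. Since $F$ is entire, \eqref{n2} applied to its power series gives $\|N\|_{s,6}\le Cs^{-1/2}h(s)^2$. From
\[
W_y(t)=G(t-1)*W_y(1)+\int_1^tG_y(t-s)*(N+g)(s)\,\rmd s
\]
and \eqref{n3}, we obtain
\[
\|W_y\|_{t,6}\le C\e+C\big(\e+h_*(t)^2\big)\int_1^t\frac{\rmd s}{\sqrt{(t-s)s}}\le C\big(\e+h_*(t)^2\big).
\]
The real part of \eqref{forced} is
\begin{equation}\label{u}
u_t=-bu-2k_0\phi_y+(c-2\alpha k_0)u_y+u_{yy}-\alpha\phi_{yy}+\Re(N+g).
\end{equation}
This is a damped equation for $u$, with
\[
v_0=-2k_0\phi_y+(c-2\alpha k_0)u_y+\Re(N+g),\qquad v_1=(1-d)u_y-\alpha\phi_y .
\]
Both have just been estimated, so \eqref{damped} gives $\|u\|_{t,6}\le C(\e+h_*(t)^2)$. Hence $h_*\le C(\e+h_*^2)$ as long as $h_*\le1$. By continuity, $h\le C\e$ on $[1,T]$ for small $\e$. Since $W(+\infty,t)=0$, we have $|W|\le\int|W_y|\,\rmd y\le h$. This proves the first part of \eqref{wt}, and shows that $|\vartheta|\le\e$.

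\paragraph{Step 2: the amplitude follows the wave number.}
Write $v=\cO_m(t^{-n})$ if $\|v\|_{t,m}\le C\e t^{-n}$. By Step~1, $u$ and $W_y$ are $\cO_6(1)$. By \eqref{n2}, every product gains a factor $t^{-1/2}$, and so does every derivative, at the cost of lowering $m$ by one.

Put $z=bu+2k_0\phi_y=\cO_6(1)$. Equation \eqref{u} says that $u_t=-z+\cO_5(t^{-1/2})$. Equation \eqref{forced} gives $\phi_t=\cO_5(1)$, so $\phi_{ty}=\cO_4(t^{-1/2})$. Also $z_{yy}=\cO_4(t^{-1})$. Thus $z_t=dz_{yy}-bz+\cO_4(t^{-1/2})$, and \eqref{damped} gives $z=\cO_4(t^{-1/2})$. In terms of the corrected phase $\psi=\phi-\beta_*u$, we conclude that
\begin{equation}\label{slave}
\phi_y=\psi_y+\cO_4(t^{-1/2}),\qquad u=-\frac{2k_0}b\psi_y+\cO_4(t^{-1/2}).
\end{equation}

\paragraph{Step 3: the phase.}
Apply $\Im-\beta_*\Re$ to \eqref{forced}. By \eqref{W} and \eqref{F},
\begin{align*}
\psi_t={}&c\psi_y+(\alpha-\beta_*)(u_{yy}-2k_0\phi_y+u_y^2-\phi_y^2)+(1+\alpha\beta_*)(\phi_{yy}+2k_0u_y+2u_y\phi_y)\\
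&+(\gamma_2-\beta_*\gamma_1)r_0^4(\rme^{2u}-1)^2+\Im g-\beta_*\Re g .
\end{align*}
The terms $u_{yy}$, $u_y^2$, $u_y\phi_y$, $(\rme^{2u}-1)^2-4u^2$ and $g$ are $\cO_3(t^{-1})$. Since $c=2k_0(\alpha-\beta_*)$, what remains is
\[
\psi_t=(1+\alpha\beta_*)\phi_{yy}+2k_0(1+\beta_*^2)u_y-(\alpha-\beta_*)\phi_y^2+4r_0^4(\gamma_2-\beta_*\gamma_1)u^2+\cO_3(t^{-1}).
\]
Insert \eqref{slave} and use $\gamma_2-\beta_*\gamma_1=(\gamma_2-\gamma_1\beta)/(1-2\gamma_1r_0^2)$. With the constants \eqref{constants}, this gives
\[
\psi_t=d\psi_{yy}-q\psi_y^2+\cO_3(t^{-1}).
\]
By Step~1 and \eqref{n1}, $\psi$ is slow. As $d\,\cC''=-q\,\cC'$, the function $v=\cC(\psi)-\cC(\vartheta)E$ satisfies
\[
v_t-dv_{yy}=\cC'(\psi)\big(\psi_t-d\psi_{yy}+q\psi_y^2\big)=\cO_3(t^{-1}).
\]
At $t=1$ we have $\|v_y\|_{1,2}\le C\e$ and $v(\pm\infty)=0$. Fubini's theorem then gives $\int\rme^{a_0|y|}|v|\le a_0^{-1}\int\rme^{a_0|y|}|v_y|$. Since $\varpi_1$ is comparable to $\rme^{a_0|y|}$, it follows that $\|v\|_{1,3}\le C\e$. By Duhamel's formula and \eqref{n3},
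\[
\|v\|_{t,3}\le C\e+C\e\int_1^t\frac{\rmd s}s\le C\e\log(2+t).
\]
Finally, $\psi-\Phi$ is the product of $v$ and the slow function $\int_0^1(\cC^{-1})'\big(\cC(\vartheta)E+sv\big)\rmd s$, and $W-\rmi\psi=(1+\rmi\beta_*)u=\cO_6(1)$. This proves the second part of \eqref{wt}. \qed

\section{Stability analysis}

We now combine Propositions~\ref{p:core} and~\ref{p:wt} to prove Theorem~\ref{main}. Throughout, $\e$ is small.

\subsection{Removing the core}\label{s:cut}

Suppose that \eqref{apriori} holds with $1\le T<\infty$, and let $\sigma$ be any vector for which \eqref{core} holds. By \eqref{interior}, $w=B-S_\sigma$ satisfies
\begin{equation}\label{wpt}
|\partial_x^jw(x,t)|\le C\min\{1,\ \e\,\rme^{\eta|x|-\mu t}\},\qquad j\ge0,\quad1\le t\le T .
\end{equation}
Define
\[
\vartheta_\pm=\sigma_2\mp k_0\sigma_1,\qquad S^+=r_0\rme^{\rmi(k_0x+\varphi_+)},\qquad S^+_\sigma=\rme^{\rmi\vartheta_+}S^+,\qquad D_\sigma=S_\sigma-S_\sigma^+ .
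\]
Thus $S_\sigma^+$ is the wave train that $S_\sigma$ emits to the right, and $D_\sigma(x)=\rme^{\rmi\sigma_2}D_0(x-\sigma_1)$. By Lemma~\ref{l:tail}, on $x\ge-2$ we have $D_\sigma=\cO(\rme^{-\eta_0x})$ and $D_\sigma-D_0=\cO(\e\rme^{-\eta_0x})$, with all derivatives.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ for $x\le-2$ and $\chi=1$ for $x\ge-1$, and set
\[
\tilde B=S_\sigma^++\chi w .
\]
This function solves \eqref{B} with the additional term
\[
\tilde g=\chi\big[\cF(S_\sigma+w)-\cF(S_\sigma)\big]-\big[\cF(S^+_\sigma+\chi w)-\cF(S^+_\sigma)\big]-(1+\rmi\alpha)(2\chi'w_x+\chi''w)
\]
on the right-hand side. For $x\le-2$ we have $\tilde g=0$. On $[-2,-1]$, $\tilde g$ and its derivatives are $\cO(\e\rme^{-\mu t})$ by \eqref{wpt}. For $x\ge-1$ it is a second difference,
\[
\tilde g=\int_0^1\!\!\int_0^1\cF''(S_\sigma^++sD_\sigma+s'w)[D_\sigma,w]\,\rmd s\,\rmd s',
\]
in which the decay of $D_\sigma$ outweighs the growth allowed in \eqref{wpt}. Since $\eta<\eta_0/2$, we obtain
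\begin{equation}\label{g}
|\partial_x^j\tilde g(x,t)|\le C\e\,\rme^{-\eta_0|x|/2-\mu t},\qquad j\ge0,\quad x\in\R,\quad1\le t\le T .
\end{equation}

As $|\tilde B-S^+|\le\rho+C\e\le r_0/2$, the principal logarithm $W=\log(\tilde B/S^+)$ is well defined and bounded with all its $x$-derivatives. In the variable $y=x-ct$, it solves \eqref{forced} with $g=\tilde g/\tilde B$. We check the other assumptions of Proposition~\ref{p:wt}. The function $g$ also obeys \eqref{g}, and $\varpi_t(x-ct)\le\rme^{a_0|x|+a_0ct}$. By the choice of $a_0$,
\[
\|g\|_{t,6}\le C\e\,t^3\rme^{-\mu t/2}\le C\e/t .
\]
Next,
\begin{equation}\label{glue}
\tilde B-S^+=(1-\chi)(\rme^{\rmi\vartheta_+}-1)S^++\chi\,(B-S+D_0-D_\sigma).
\end{equation}
Hence $W=\rmi\vartheta_+$ for $x\le-2$. For $x\ge-2$, the estimates \eqref{rough} and \eqref{interior}, the latter applied to $B-S$, show that $W$ and its derivatives are $\cO(\e\rme^{Ct-\eta_0x})$. Therefore $W(+\infty,t)=0$ and $h(1)\le C\e$, and $h$ is finite and continuous by dominated convergence. Proposition~\ref{p:wt} applies, with $C\e$ in place of $\e$, and \eqref{wt} holds with $\vartheta=\vartheta_+$.

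\subsection{Global existence}

By \eqref{wt} and \eqref{glue}, $|B-S|\le C\e$ for $x\ge-1$ and $1\le t\le T$. Reflection gives the same bound for $x\le1$, and \eqref{rough} gives it for $t\le1$. So on any finite time interval, \eqref{apriori} implies
\begin{equation}\label{sup}
\|B(t)-S\|_\infty\le C\e .
\end{equation}
If $C\e_0<\rho$, continuity in time shows that the solution is global and that \eqref{sup} holds for all $t\ge0$.

We now fix the vector $\sigma$ given by Proposition~\ref{p:core} for $T=\infty$. Then \S\ref{s:cut} applies with this $\sigma$ for every $T$, so \eqref{wt} holds for all $t\ge1$. Set $\delta^\pm=\rme^{-q\vartheta_\pm/d}-1$, or $\delta^\pm=\vartheta_\pm$ if $q=0$. Then $|\delta^\pm|\le C\e$, and \eqref{mod} reads
\begin{equation}\label{match}
\phi^a\mp k_0p=\Phi^\pm=\cC^{-1}\big(\cC(\vartheta_\pm)\,e(x,t+1)\big).
\end{equation}
Thus $(p,\phi^a)$ is a smooth function of $e(x,t+1)$, of size $\cO(\e)$ with all derivatives. It equals $(0,0)$ at $e=0$ and $(\sigma_1,\sigma_2)$ at $e=1$. In particular, $p$ and $\phi^a$ are slow for $t\ge1$, and $|p|\le1$.

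\subsection{Pointwise estimates}

It remains to prove \eqref{est}. Reflection changes the signs of $\sigma_1$ and $p$ and exchanges $\Phi^+$ and $\Phi^-$, so we may assume that $x\ge0$. Let $K\ge4c$ be a large constant.

\paragraph{Case I: $t\le1$ or $x\ge Kt$.}
Here $e(x,t+1)$ and its derivatives are $\cO(\rme^{-x^2/(C(1+t))})$. Write
\[
\rme^{\rmi\omega_0t}Z=(B-S)(x+p,t)+\big[S(x+p)-S(x)\rme^{\rmi\phi^a}\big].
\]
By \eqref{rough}, $Z$ and its first two derivatives are bounded by $C\e\rme^{Ct-x^2/(C(1+t))}$, with $C$ independent of $K$. If $t\ge1$, then $x^2/(1+t)\ge K^2t/2$. We fix $K$ so large that the bound is $\cO(\e\rme^{-t-x^2/(2C(1+t))})$ throughout this case. Since $(x-ct)^2\le x^2+c^2$ here, \eqref{est} follows for large $M_1$.

\paragraph{Case II: $t\ge1$ and $0\le x\le Kt$.}
Call a function on this region a \emph{remainder} if its $x$-derivatives of order $\ell=0,1,2$ are bounded by the right-hand side of \eqref{est}, for some constants $C_0,M_1$. Remainders are preserved by sums, by multiplication with slow functions, and by $v\mapsto\rme^v-1$. Since $y=x-ct$ satisfies $|y|\le Kt$, we have three further rules.

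\begin{enumerate}
\item[(a)] If $v$ and its first two derivatives are $\cO(\e\rme^{-t/C})$, then $v$ is a remainder. Indeed, $\theta\ge(1+t)^{-1/2}\rme^{-K^2t/M_1}$.
\item[(b)] If $v$ and its first two derivatives are $\cO(\rme^{-\eta_0x})$, then $v$ times a remainder is a remainder. This follows from (a), because $v$ is exponentially small in $t$ for $x\ge ct/2$, and $\theta$ is so for $x\le ct/2$.
\item[(c)] If $\|v\|_{t,3}\le C\e\log(2+t)$, then $v(y+sp(x,t),t)$ is a remainder, uniformly in $s\in[0,1]$. Indeed, for $M_1\ge\max\{4M,2K/a_0\}$ the choice $a=2y/(M_1t)$ shows that $\varpi_t(y+sp)\ge\rme^{-a_0}\rme^{y^2/(M_1t)}$. Now use \eqref{n1}, the chain rule, and the slowness of $p$.
\end{enumerate}

For $x\ge-1$ we have $B=S^+\rme^W+D_\sigma$ and $S=S^++D_0$. Using $\phi^a-k_0p=\Phi^+$, we find
\begin{equation}\label{split}
\rme^{\rmi\omega_0t-\rmi\varphi}Z=\rme^{-\rmi\varphi}S^+\,\rme^{\rmi\phi^a}\big(\rme^{Y}-1\big)
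+\rme^{-\rmi\varphi}\big[\rme^{\rmi\sigma_2}D_0(x+p-\sigma_1)-\rme^{\rmi\phi^a}D_0(x)\big],
\end{equation}
where, with $W$ and $\Phi$ regarded as functions of $(y,t)$,
\begin{align*}
Y&=W(y+p,t)-\rmi\Phi^+(x,t)\\
&=(W-\rmi\Phi)(y+p,t)+\rmi p\int_0^1\Phi_y(y+sp,t)\,\rmd s+\rmi\big[\Phi(y,t)-\Phi^+(x,t)\big].
\end{align*}
The first term of $Y$ is a remainder by \eqref{wt} and (c). For the second, $\Phi_y$ is a slow function times $\cC(\vartheta_+)E_y$, and $E_y(t)=H(t-1)*E_y(1)$. So $\|\Phi_y\|_{t,3}\le C\e$ by \eqref{n3}, and (c) applies again. The third term is a remainder by \eqref{front}, \eqref{match} and (a), because
\[
E(y,t)-e(x,t+1)=1-\errfn\Big(\frac{x+c(t+1)}{\sqrt{4d(t+1)}}\Big)
\]
and its derivatives are $\cO(\rme^{-t/C})$ for $x\ge0$. Thus $Y$ is a remainder. By Lemma~\ref{l:tail}, $\rme^{-\rmi\varphi}S^+-r_0$ is $\cO(\rme^{-\eta_0x})$ with its derivatives. So (b) shows that the first term on the right of \eqref{split} is a remainder.

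The second term in \eqref{split} falls under (a). For $x\ge ct/2$, it is $\cO(\e\rme^{-\eta_0x})$ with its derivatives. For $x\le ct/2$, the function $1-e(x,t+1)$ and its derivatives are $\cO(\rme^{-t/C})$, so that $p-\sigma_1$, $\phi^a-\sigma_2$ and their derivatives are $\cO(\e\rme^{-t/C})$.

This proves \eqref{est}. Since $\varphi'$ and $\varphi''$ are bounded, it follows that
\[
\|Z(\cdot,t)\|_{W^{2,n}}\le C\e\log(2+t)(1+t)^{-\frac12+\frac1{2n}},
\]
which tends to zero for $n>1$. The proof of Theorem~\ref{main} is complete. \qed

\appendix
\section{Derivatives of the carrier wave}\label{app}

We justify the last assertion of Remark~\ref{compare}. This is not used in the proof of Theorem~\ref{main}.

There are arbitrarily small data with $\vartheta_+\ne0$. Indeed, \eqref{core}, \eqref{R} and \eqref{sup} give $Pw(0)=-\int_0^\infty PR\,\rmd s=\cO(\e^2)$. By \eqref{taylor},
\[
-\sigma_1S'+\sigma_2\,\rmi S=P(A_{\rm in}-S)+\cO(\e^2).
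\]
Take $A_{\rm in}=S\rme^{\rmi s\chi_0}$, where $\chi_0\in C_c^\infty(\R;[0,1])$ equals $1$ on so long an interval that $P(\rmi\chi_0S)$ is close to $\rmi S$. For small $s\ne0$ these data are admissible in \cite{BNSZ14}, and $\sigma/s$ is close to $(0,1)$. So $\vartheta_+\ne0$.

For such a solution, \eqref{wt}, \eqref{n1} and \eqref{slave} give $u=-(2k_0/b)\Phi_y+\cO(t^{-1}\log(2+t))$. By \eqref{front},
\begin{equation}\label{limit}
\sqrt t\,\big(|A(x,t)|^2-r_0^2\big)\ \text{ tends to a nonzero constant as $t\to\infty$,}
\end{equation}
uniformly for bounded $x-ct$.

Suppose that the bounds in Remark~\ref{compare} held for $Z$ and $Z_x$ themselves, with some $\kappa<\frac14$ and any small functions $\delta^\pm(t)$. On the interval $I=[ct,\,ct+2\pi/|k_0|]$ we would have $Z=\cO(t^{\kappa-1/2})$ and $Z-Z(ct,t)=\cO(t^{\kappa-1})$. The mean of $A_{\rm mod}$ over $I$ is $\cO(t^{-1/2})$, and $|A_{\rm mod}|-r_0$ is exponentially small there. So the mean over $I$ of
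\[
|A(x+p,t)|^2-r_0^2=|A_{\rm mod}|^2-r_0^2+2\Re\big(\overline{A_{\rm mod}}\,Z\big)+|Z|^2
\]
would be $\cO(t^{2\kappa-1})=o(t^{-1/2})$, contradicting \eqref{limit}. The bounds for $Z$ and $Z_{xx}$ cannot hold together either, since they imply $Z_x=\cO(t^{\kappa-1})$ on $x\ge ct$ by interpolation.

\end{document}
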